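\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h_4}
\newcommand{\vac}{\mathbf 1}
\newcommand{\LH}{L^{HVir}}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse reduction for the Nappi--Witten vertex algebra]{A short proof of inverse Quantum Hamiltonian Reduction for the Nappi--Witten vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c and Babichenko embedded the Nappi--Witten VOA $V^1(\h)$ into $\LH\otimes\Pi$, where $\LH$ is the Heisenberg--Virasoro VOA of level zero and $\Pi$ is the half-lattice vertex algebra, and identified the image with the kernel of a screening operator. We give a short proof of their theorem, based on the invertibility of the single operator $E(-1)$. It needs no Wakimoto realization, no free field realization of $\LH$, no spectral flow and no theory of relaxed modules. The realization of relaxed highest weight modules follows from the same argument.
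\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Nappi--Witten model \cite{NW} is a WZW model for strings in a plane wave. Its symmetry algebra is the affine vertex algebra $V^1(\h)$ of a four-dimensional non-reductive Lie algebra $\h$. Highest weight modules and a Wakimoto realization were studied in \cite{BJP}, and the irreducible relaxed highest weight modules were classified in \cite{BKRS}.

\subsection{Inverse Quantum Hamiltonian Reduction}
Inverse reduction embeds an affine vertex algebra into the tensor product of one of its $W$--algebras with free fields. It goes back to Semikhatov \cite{Sem} and was developed as a tool of representation theory in \cite{A,AKR}; see \cite{BN,FFR} for recent work. For $\h$ the $W$--algebra is the Heisenberg--Virasoro vertex algebra $\LH$, and the main theorem of Adamovi\'c and Babichenko \cite[Theorem 6.2]{AB} says the following (see Theorem \ref{main} for the full statement).
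\begin{itemize}
\item Explicit formulas embed $V^1(\h)$ into $\LH\otimes\Pi$ and give the image of the Sugawara vector.
\item The image of this embedding is the kernel of a screening operator $S$.
\end{itemize}

The proof in \cite{AB} is the only earlier one we know. It obtains the embedding and $S$ by bosonizing the Wakimoto realization of \cite{BJP} and then applying the free field description of $\LH$ and its modules from \cite{AR}. The kernel is found by showing that $\LH\otimes\Pi$ has length two. This is deduced by spectral flow from the structure of reducible relaxed modules, which rests on an almost-irreducibility lemma whose proof is referred to \cite{AKR}.

\subsection{The new proof}
The operator $E(-1)$ is bijective on $\LH\otimes\Pi$. We use this twice.
\begin{itemize}
\item The Sugawara formula expresses $E(-1)F$ through $E,I,J$ and the conformal vector. Cancelling $E(-1)$ gives all products with $F$, including those of $F$ with itself (Subsection \ref{s-emb}).
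\item A submodule from which $E(-1)$ can be cancelled is stable under $E(z)^{-1}$, and hence under all of $\LH\otimes\Pi$. Together with $[F(1),E(-1)]=1$, this shows that $V^1(\h)$ is a maximal submodule (Subsection \ref{s-sub}).
\end{itemize}
It then remains to see that $S$ is non-zero and kills the generators (Subsection \ref{s-scr}). Besides general vertex algebra theory, we import only the facts needed to state the theorem: the construction of $\Pi$, the simplicity of $\LH$ and the Sugawara construction. Section \ref{s-rel}, on relaxed modules, is an application and is not used for the main theorem.

\subsection{Earlier ideas}
The theorems and their formulas are due to \cite{AB}; our contribution is the proof. Adamovi\'c, L\"u and Zhao \cite{ALZ} studied $\widehat{\mathfrak{sl}}_2$--modules through the Borel currents and the Virasoro field, using a grading in which $e(-1)$ has degree zero. They also treat $\Pi$ as a localization of the Weyl vertex algebra, and localization underlies the geometric approach of \cite{BN}. Inverting an ad-nilpotent root vector is a standard device for weight modules \cite{Mat}. Corollary \ref{sat} is a form of the almost-irreducibility of \cite{AKR}.

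\section{Preliminaries}

\subsection{Vertex algebras and screening operators}\label{s-va}
We write $Y(a,z)=\sum_n a_nz^{-n-1}$ and use the commutator formula and skew-symmetry freely (cf. \cite{LL}). Let $\omega$ be a conformal vector with modes $L(n)=\omega_{n+1}$. If $a$ is primary of weight one, skew-symmetry gives
\begin{equation}\label{prim}
a_n\omega=\delta_{n,1}\,a\qquad(n\ge0).
\end{equation}

Let $\M$ be a module with integral weights over a conformal vertex algebra $\U$. Then $\U\oplus\M$ is a vertex algebra in which $\M$ has square zero and
\begin{equation}\label{skew}
Y(s,z)a=e^{zL(-1)}Y(a,-z)s\qquad(s\in\M,\ a\in\U)
\end{equation}
(cf. \cite{Li}). For irreducible $\M$, this is the only intertwining operator of its type up to a scalar. The zero mode $S=s_0:\U\to\M$ is a derivation. Hence $\Ker S$ is a vertex subalgebra of $\U$, and $S$ commutes with the modes of every element of $\Ker S$.

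\subsection{The vertex algebra $\Pi$}
Equip $\C c+\C d$ with the form $\langle c,c\rangle=\langle d,d\rangle=0$, $\langle c,d\rangle=2$, and put $\mu=\frac{c-d}2$, $\nu=\frac{c+d}2$. The Heisenberg modes satisfy $[a(m),b(n)]=m\langle a,b\rangle\delta_{m+n,0}$. For $r\in\Z$ and $\lambda\in\C$ consider the sum of Fock modules
$$\Pi_r(\lambda)=\bigoplus_{t\in\lambda+\Z}\C[c(-n),d(-n)\mid n>0]\,e^{r\mu+tc},\qquad a(0)e^\gamma=\langle a,\gamma\rangle e^\gamma .$$
The space $\Pi=\Pi_0(0)$ is a vertex algebra generated by $c,d,e^{\pm c}$, and $\Pi_r(\lambda)$ is a $\Pi$--module \cite{BDT}. On it,
\begin{equation}\label{vo}
Y(e^{\pm c},z)=e^{\pm c}z^{\mp r}\,\Gamma_-(z)^{\pm1}\Gamma_+(z)^{\pm1},\qquad
\Gamma_\pm(z)=\exp\Big(-\sum_{\pm n>0}\frac{c(n)}{n}z^{-n}\Big),
\end{equation}
where $e^{\pm c}$ on the right shifts $t$ by $\pm1$. The modes of these two fields all commute, and the fields are inverse to each other. Moreover $[a(m),e^c_n]=\langle a,c\rangle e^c_{m+n}$. Since $\nu=c-\mu$, we have $e^\nu\in\Pi_{-1}(0)$.

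\section{The Heisenberg--Virasoro VOA of level zero}

We write $T(n)$ and $A(n)$ for the operators $T_{HVir}(n)$ and $I_{HVir}(n)$ of \cite{AB}. They satisfy
\begin{gather*}
[T(n),T(m)]=(n-m)T(n+m)+\tfrac{n^3-n}{6}\,\delta_{n+m,0},\\
[T(n),A(m)]=-mA(n+m)-(n^2+n)\,\delta_{n+m,0},\qquad [A(n),A(m)]=0 .
\end{gather*}
Let $\LH[x,y]$ be the irreducible highest weight module whose highest weight vector $v_{x,y}$ has $A(0)=x$ and $T(0)=y$. It is a module for the universal vertex algebra $\LH$ generated by $T=T(-2)\vac$ and $A=A(-1)\vac$. This vertex algebra is simple, that is, $\LH=\LH[0,0]$ (cf. \cite{Bil,AR}).

Throughout the paper we set
$$\U=\LH\otimes\Pi,\qquad W=\LH[x,y]\otimes\Pi_r(\lambda),$$
so that $\U$ is a special case of $W$. Grade $W=\bigoplus_{k\ge0}W_k$ by letting $W_0$ be the span of the vectors $v_{x,y}\otimes e^{r\mu+tc}$ and giving $T(n),A(n),c(n),d(n)$ degree $-n$. On $W$ we expand
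$$z^rY(e^c,z)=\sum_{j\in\Z}P_jz^j,\qquad P:=P_0=e^c_{r-1}.$$
The operator $P_j$ has degree $j$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The common kernel of $T(n),A(n),c(n),d(n)$, $n>0$, is $W_0$.
\item $W$ is an irreducible $\U$--module.
\item $P$ is bijective on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because $\LH[x,y]$ and the Fock modules are irreducible highest weight modules. By (1), a non-zero submodule meets $W_0$. Being stable under $d(0)$, it contains some $v_{x,y}\otimes e^{r\mu+tc}$, and this vector generates $W$. Finally, $c(n)=2n\,\partial/\partial d(-n)$ for $n>0$. So \eqref{vo} gives $P=e^c(1+\mathcal N)$, where $\mathcal N$ lowers the polynomial degree in the variables $d(-n)$ and is therefore locally nilpotent.
\end{proof}

\section{The affine Nappi--Witten vertex operator algebra}

The Lie algebra $\h$ has basis $E,F,I,J$, with $I$ central and $[E,F]=I$, $[J,E]=E$, $[J,F]=-F$. It carries an invariant symmetric form whose non-zero values on the basis are $(E,F)=(I,J)=1$. The vertex algebra $V=V^1(\h)$ is universal for the relations
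\begin{equation}\label{aff}
[a(m),b(n)]=[a,b](m+n)+m(a,b)\,\delta_{m+n,0}\qquad(a,b\in\h).
\end{equation}
The Sugawara vector
$$\omega^{sug}=E(-1)F+I(-1)J-\tfrac12I(-2)\vac-\tfrac12I(-1)I$$
is conformal, and the four generators are primary of weight one \cite{NW,BKRS}. If a vector $u$ in a $V$--module is killed by all positive modes $a(n)$, then this formula gives
\begin{equation}\label{cas}
L^{sug}(0)u=F(0)E(0)u+\big(J(0)+\tfrac12-\tfrac12I(0)\big)I(0)u .
\end{equation}

The next lemma is known \cite{BJP,BKRS}. We include the usual Casimir argument.

\begin{lemma}\label{simple}
The vertex algebra $V$ is simple.
\end{lemma}

\begin{proof}
The component of lowest conformal weight in a non-zero ideal is finite-dimensional. As $E(0)$ raises the eigenvalue of $J(0)$, it kills some $u\ne0$ in this component. Since $I(0)=0$ on $V$, formula \eqref{cas} gives $L^{sug}(0)u=0$. So $u\in\C\vac$.
\end{proof}

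\section{Realization of $V^1(\h)$ as the kernel of a screening operator}

\begin{theorem}[{\cite[Theorem 6.2]{AB}}]\label{main}
\leavevmode
\begin{enumerate}
\item There is a unique vertex algebra homomorphism $\rho:V^1(\h)\to\LH\otimes\Pi$ with
\begin{equation}\label{gens}
\begin{gathered}
E\mapsto e^c,\qquad I\mapsto c+A,\qquad J\mapsto\tfrac12(d+A),\\
F\mapsto\big(T(-2)-\nu(-1)A(-1)-\nu(-2)\big)e^{-c},
\end{gathered}
\end{equation}
and it is injective.
\item It sends $\omega^{sug}$ to
$$\omega=T-\tfrac12A(-2)\vac+\tfrac12c(-1)d(-1)\vac-\tfrac12\big(c(-2)+d(-2)\big)\vac .$$
\item Let $\M=\LH[-1,0]\otimes\Pi_{-1}(0)$ and $s=v_{-1,0}\otimes e^\nu\in\M$. Then
$$S=\Res_zY(s,z):\LH\otimes\Pi\to\M$$
is a homomorphism of $V^1(\h)$--modules, and $\Ker S=\rho(V^1(\h))$.
\end{enumerate}
\end{theorem}

In the proof, $E,F,I,J$ denote the vectors of $\U$ on the right of \eqref{gens}, and $E(n),\dots,J(n)$ denote their modes. We put $L(n)=\omega_{n+1}$.

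\subsection{The embedding}\label{s-emb}
The modes of $E,I,J$ satisfy \eqref{aff}, directly from the definitions. The modes of $\omega$ are
\begin{equation}\label{Ln}
L(n)=T(n)+\tfrac12\sum_{k\in\Z}{:}c(k)d(n-k){:}+(n+1)\big(\nu(n)+\tfrac12A(n)\big).
\end{equation}
In particular, $v_{x,y}\otimes e^\gamma$ is killed by $L(n)$ for $n>0$, and its $L(0)$--eigenvalue is
\begin{equation}\label{wt}
y+\tfrac x2+\tfrac12\langle\gamma,\gamma\rangle+\langle\nu,\gamma\rangle .
\end{equation}

\begin{lemma}\label{sug}
The vector $\omega$ is conformal of central charge $4$, and $E,I,J$ are primary of weight one. Moreover,
\begin{equation}\label{theta}
E(-1)F=\theta,\qquad\text{where}\quad\theta:=\omega-I(-1)J+\tfrac12I(-2)\vac+\tfrac12I(-1)I .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Ln}, $L(-1)$ is the translation operator, $L(0)$ is diagonalizable, $L(0)\omega=2\omega$, and $L(n)\omega=0$ for $n=1$ and $n\ge3$. The two tensor factors contribute to $L(2)\omega$ as $(1+3+3)\vac+(1-6)\vac=2\cdot\vac$. The claim for $E$ follows from \eqref{wt}. For $I$ and $J$ it follows from $L(1)c=L(1)d=-L(1)A=2\cdot\vac$.

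By \eqref{vo}, the vectors $E(-1)e^{-c}$, $E(-2)e^{-c}$, $E(-3)e^{-c}$ equal $\vac$, $c$, $\frac12(c(-1)^2+c(-2))\vac$. Since $[E(-1),\nu(-k)]=-E(-1-k)$, we get
\begin{align*}
E(-1)F&=T-\big(\nu(-1)-c(-1)\big)A-\nu(-2)\vac+\tfrac12\big(c(-1)^2+c(-2)\big)\vac\\
&=T+\tfrac12\big(c(-1)-d(-1)\big)A+\tfrac12c(-1)^2\vac-\tfrac12d(-2)\vac .
\end{align*}
Expanding $\theta=\omega+\frac12I(-2)\vac+\frac12I(-1)(c-d)$ gives the same vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
For $X\in\{E,I,J,L,F\}$ and $n\ge0$, equation \eqref{theta} gives
$$E(-1)\,X(n)F=X(n)\theta-[X(n),E(-1)]F .$$
On $\U$ the operator $E(-1)=P$ is injective, so this identity determines $X(n)F$. We apply it to the rows of the following table, from top to bottom. In every row, $X(n)\theta=0$ for $n\ge3$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|c|c}
X& X(0)\theta& X(1)\theta& X(2)\theta& [X(n),E(-1)]& X(n)F\\ \hline
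E& E(-1)I& E& 0& 0& \delta_{n,0}I+\delta_{n,1}\vac\\
I& 0& 0& 0& 0& 0\\
J& 0& I& \vac& E(n-1)& -\delta_{n,0}F\\
L& 2\theta& I& \vac& E(n-1)& \delta_{n,0}F\\
F& -I(-1)F& F& 0& \delta_{n,1}-I(n-1)& 0
\end{array}
$$
In the first four rows, $X(n)\theta$ and the commutator involve only $E,I,J,\omega$. They are read off from Lemma \ref{sug}, \eqref{prim} and the relations among $E,I,J$. The last column of these four rows, with skew-symmetry and the commutator formula, gives
$$[F(n),E(-1)]=\delta_{n,1}-I(n-1),\quad [F(n),I(m)]=0,\quad F(n)J=\delta_{n,0}F,\quad F(n)\omega=\delta_{n,1}F$$
for $n\ge0$ and $m\in\Z$. These four formulas give the last row.

The last column now says that all the relations \eqref{aff} involving $F$ hold. Hence $\rho$ exists and is unique. It is injective by Lemma \ref{simple}, and \eqref{theta} says that $\rho(\omega^{sug})=\omega$.
\end{proof}

From now on we identify $V$ with $\rho(V)$. Every $W$ is a $V$--module, and $P=E(r-1)$.

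\subsection{Submodules}\label{s-sub}
Theorem \ref{main} needs the next two statements only for $W=\U$, but the proofs are the same for every $W$.

\begin{lemma}\label{cancel}
Let $N\subset W$ be a $V$--submodule such that $P$ is injective on $W/N$. Then $N=0$ or $N=W$.
\end{lemma}

\begin{proof}
Put $Q(z)=z^{-r}Y(e^{-c},z)$. We show by induction on $k$ that $Q(z)u\in N((z))$ for all $u\in N\cap W_{\le k}$. This is trivial for $k<0$. The field $Q(z)$ is inverse to $\sum_jP_jz^j$ and commutes with every $P_j$, so
$$(P+P_1z+P_2z^2+\cdots)\,Q(z)u=u-\sum_{j<0}z^jQ(z)P_ju .$$
The sum on the right is finite, and $P_ju\in N\cap W_{\le k-1}$ for $j<0$. By induction, the right side lies in $N((z))$. If the image of $Q(z)u$ in $(W/N)((z))$ were non-zero, then $P$ would kill its lowest non-zero coefficient, contrary to the hypothesis.

The vectors of $\U$ whose modes preserve $N$ form a vertex subalgebra. We have shown that it contains $e^{-c}$ as well as $V$. It therefore contains $c=E(-2)e^{-c}$, $A=I-c$ and $d=2J-A$. As it contains $\omega$, it also contains $T$. So $N$ is a $\U$--submodule, and Lemma \ref{basic}(2) applies.
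\end{proof}

\begin{corollary}\label{sat}
Let $N\subset W$ be a $V$--submodule.
\begin{enumerate}
\item If $N\ne0$, then for every $u\in W$ there is $k\ge0$ with $P^ku\in N$.
\item If $N\ne W$, then $\bigcap_{k\ge0}P^kN=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $g$ be a mode of $E,F,I$ or $J$. By \eqref{aff}, $[P,g]$ commutes with $P$, so
$$P^kg=gP^k+k[P,g]P^{k-1}\qquad(k\in\Z).$$
It follows that
$$N^+=\{u\mid P^ku\in N\text{ for all }k\gg0\},\qquad N^-=\{u\mid P^ku\in N\text{ for all }k\in\Z\}=\bigcap_{k\ge0}P^kN$$
are submodules. Both satisfy the hypothesis of Lemma \ref{cancel}, and $N^-\subset N\subset N^+$.
\end{proof}

\begin{proposition}\label{max}
If $N$ is a $V$--submodule with $V\subset N\subsetneq\U$, then $N=V$.
\end{proposition}

\begin{proof}
By Corollary \ref{sat}(1) for the submodule $V$, it suffices to prove that $u\in N$ and $Pu\in V$ imply $u\in V$. Put $D=F(1)$. On $\U$ we have $[D,P]=1-I(0)=1$, and therefore
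\begin{equation}\label{weyl}
nD^{n-1}u=D^n(Pu)-PD^nu\qquad(n\ge1).
\end{equation}
The vector $D^n(Pu)$ lies in $V$. Since $D$ lowers conformal weight, it vanishes for all $n$ larger than some $m\ge0$. Iterating \eqref{weyl} for $n>m$ gives
$$D^mu\in\C\,P^kD^{m+k}u\subset P^kN\qquad\text{for all }k\ge0 .$$
By Corollary \ref{sat}(2), $D^mu=0$. Now \eqref{weyl} for $n=m,\dots,1$ shows in turn that $D^{m-1}u,\dots,u$ lie in $V$.
\end{proof}

\subsection{The screening operator}\label{s-scr}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The degree zero space $\M_0$ has the basis $s^{(m)}=v_{-1,0}\otimes e^{\nu+mc}$, $m\in\Z$, with $s^{(0)}=s$. By \eqref{gens} and \eqref{wt},
\begin{equation}\label{sm}
I(0)s^{(m)}=0,\qquad J(0)s^{(m)}=m\,s^{(m)},\qquad L(0)s^{(m)}=(2m+1)\,s^{(m)} .
\end{equation}
Also $E(z)s\in z\M[[z]]$, by \eqref{vo} with $r=-1$. So $s$ is primary of weight one and is killed by $E(n),I(n),J(n)$ for $n\ge0$. By \eqref{skew} and \eqref{prim}, $\Ker S$ contains $E,I,J,\omega$, and hence $\theta$.

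We claim that $u=SF$ is zero. The operator $S$ commutes with the modes of $E,I,J,\omega$, so the table and \eqref{theta} give
$$E(n)u=0\quad(n\ge-1),\qquad I(n)u=J(n)u=L(n)u=0\quad(n>0),$$
and $(L(0)-2J(0))u=3u$. The first condition says that $E(z)u\in z\M[[z]]$. By \eqref{vo}, $\Gamma_+(z)u$ then has no negative powers of $z$. Thus $\Gamma_+(z)u=u$, which means that $c(n)u=0$ for $n>0$. Using $A=I-c$, $d=2J-A$ and \eqref{Ln}, we find that $A(n),d(n),T(n)$ also kill $u$ for $n>0$. By Lemma \ref{basic}(1), $u\in\M_0$. But $L(0)-2J(0)$ is the identity on $\M_0$ by \eqref{sm}. Hence $u=0$.

So $V\subset\Ker S$, and $S$ is a homomorphism of $V$--modules. Finally, \eqref{skew} and \eqref{vo} give
$$Se^{-c}=\Res_z\,(-z)^{-1}e^{zL(-1)}\Gamma_-(-z)^{-1}s^{(-1)}=-s^{(-1)}\ne0 .$$
By Proposition \ref{max}, $\Ker S=V$.
\end{proof}

\begin{remark}
A non-zero submodule of $\U$ contains some $P^k\vac$, hence $D^kP^k\vac=k!\,\vac$. So the $V$--submodules of $\U$ are exactly $0$, $V$ and $\U$. This recovers the fact, used in \cite{AB}, that $\U$ is a non-split extension of length two.
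\end{remark}

\section{Realization of relaxed highest weight modules}\label{s-rel}

For an $\h$--module $R$, let $\Ind R$ be the induced $V$--module with top component $R$. Let $\mathcal L(R)$ be its quotient by the largest submodule meeting $R$ trivially. By \cite[Proposition 2]{BKRS}, the irreducible weight $\h$--modules with neither a highest nor a lowest weight vector are classified by triples $(i,[j],h)\in\C\times\C/\Z\times\C$ with $h\notin i[j]$. Here $I$ acts by $i$, the spectrum of $J$ is $[j]$, and $\Omega=FE+IJ$ acts by $h$.

\begin{theorem}[{cf. \cite[Theorem 7.3]{AB}}]
Let $W=\LH[x,y]\otimes\Pi_1(\lambda)$ with $x,y,\lambda\in\C$.
\begin{enumerate}
\item $W\cong\mathcal L(W_0)$. If $x=1$, then also $W\cong\Ind W_0$.
\item $W$ is an irreducible $V$--module if and only if $y\notin(x-1)(\lambda+\Z)$.
\item Every irreducible relaxed highest weight $V$--module whose top component has neither a highest nor a lowest weight vector is of this form.
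\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{wt}, $L(0)$ acts on $W_k$ by $y+\frac{x-1}2+k$, so $W_0$ is the top component. Put $Z_t=v_{x,y}\otimes e^{\mu+tc}$ for $t\in\lambda+\Z$. Then
\begin{gather*}
E(0)Z_t=Z_{t+1},\qquad I(0)Z_t=(x-1)Z_t,\qquad J(0)Z_t=\big(t+\tfrac{x+1}2\big)Z_t,\\
F(0)Z_t=\big(y-t(x-1)\big)Z_{t-1},
\end{gather*}
where the last formula follows from the others and \eqref{cas} for $u=Z_{t-1}$.

Here $P=E(0)$ maps $W_0$ onto itself. By Corollary \ref{sat}, every non-zero submodule meets $W_0$, and no proper submodule contains $W_0$. Thus $W\cong\mathcal L(W_0)$. This module is irreducible exactly when $W_0$ is, which gives (2). On $W_0$ we have $\Omega=y+\frac{(x-1)^2}2$, so (3) follows by taking $x=i+1$, $y=h-\frac{i^2}2$ and $\lambda=j-\frac i2$.

Let $x=1$, so that $I(0)=0$. As an $\h$--module, the degree $n$ part of $\Ind W_0$ is $V_n\otimes W_0$, where $V_n$ is the weight $n$ space of $V$. Since $\h$ is solvable, Lie's theorem gives an invariant flag in $V_n$ on whose quotients $E$ and $F$ vanish. So $F(0)E(0)-y$ is nilpotent on $V_n\otimes W_0$, while $L(0)-y=n$ there. By \eqref{cas}, no non-zero vector of degree $n>0$ is killed by all positive modes. Hence $\Ind W_0\to W$ is injective.
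\end{proof}

\section{Conclusion}

We have proved the embedding, the Sugawara formula and the kernel description of \cite[Theorem 6.2]{AB} by working only in $\LH\otimes\Pi$ and in the target of $S$. Lemma \ref{cancel} replaces the representation theory used in the earlier proof: for $r=0$ it determines the kernel, and for $r=1$ it gives the relaxed modules. We have not revisited the computation of the Quantum Hamiltonian Reduction of $V^1(\h)$ or the logarithmic modules of \cite{AB}; neither enters the main theorem.

\end{document}
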